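\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\Spin}{{\operatorname{Spin}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\OO}{{\operatorname{O}}}
\newcommand{\sgn}{{\operatorname{sgn}}}
\newcommand{\hlf}{\frac{1}{2}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\tX}{{\tilde X}}
\newcommand{\txi}{{\tilde\xi}}
\newcommand{\tsi}{{\tilde\sigma}}
\newcommand{\an}{{\mathrm{an}}}
\let\vhi=\varphi
\let\eps=\epsilon
\let\ka=\kappa
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
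\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The sharp gap for finite orthogonal groups]{The sharp gap for cross
characteristic\\ representations of finite orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{low dimensional representations, spin groups, Weil representation}
\subjclass[2020]{Primary 20C33; Secondary 20C20, 20C08}

\begin{abstract}
For the finite spin groups of dimension $m\ge11$ over $\FF_q$, in every
non-defining characteristic, we list the irreducible Brauer characters of degree
at most $q^{2m-10}$ and find the exact degree of the next one. This rests on a
bijection between the simple modules of any non-maximal rank $2r$ and the simple
modules of $\Sp_{2r}(q)$.
\end{abstract}

\maketitle

\section{Introduction}

The smallest non-trivial representations of a finite spin group in non-defining
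characteristic are separated from all the others by a wide gap. Our purpose is
to locate this gap exactly, with no condition on the characteristic, and to
parametrise the representations in the layers beyond it.

Let $V$ be an $m$-dimensional space over $\FF_q$ with a quadratic form $F$ whose
polar form $(\,,)$ is non-degenerate; so $m$ is even if $q$ is. Let $\nu$ be its
Witt index, $c=m-2\nu$, $n=\lfloor m/2\rfloor$, and $\eps=\pm$ its type when $m$
is even. Put $G=\Spin(V)$. Let $k$ be an algebraically closed field of
characteristic $\ell\ge0$, different from the characteristic $p$ of $\FF_q$. Set
$\ka(x)=1$ if $\ell\mid x$ and $\ka(x)=0$ otherwise, and
$$[i]=\frac{q^i-1}{q-1},\qquad \ka_1=\ka([\nu-2]),\qquad
  \ka_2=\ka\Big(\frac{[\nu-1][\nu-2]}{[2]}\Big).$$
We write $a_j(\nu)$ for the number of alternating forms of rank $2j$ on
$\FF_q^\nu$, and
$$N_j=q^{cj}a_j(\nu)
 =q^{j(c+j-1)}\frac{\prod_{i=0}^{2j-1}(q^{\nu-i}-1)}{\prod_{i=1}^j(q^{2i}-1)}.$$
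Finally let
$$\begin{aligned}
 d_1&=\frac{q^{2n}-1}{q^2-1},&
 d_2&=\frac{(q^{2n}-1)(q^{2n-2}-1)}{(q^2-1)(q^4-1)}&&(m\text{ odd}),\\
 d_1&=q\frac{(q^n-\eps1)(q^{n-2}+\eps1)}{q^2-1},&
 d_2&=q^2\frac{(q^n-\eps1)(q^{2n-2}-1)(q^{n-4}+\eps1)}{(q^2-1)(q^4-1)}
 &&(m\text{ even}).
\end{aligned}$$

\begin{thmA}\label{thm:A}
Let $m\ge11$. Define $b(G,\ell)=N_2$ for $G=\Spin_{2n}^+(2)$,
$b(G,\ell)=5159440$ for $G=\Spin_{12}^+(3)$, and otherwise let $b(G,\ell)$ be
$$\begin{array}{ll}
 d_2& \text{if $m$ is odd, $\ell\ne2$},\\[2pt]
 d_2-d_1-\ka_1(d_1-2)-\ka_2& \text{if $m$ is odd, $\ell=2$},\\[2pt]
 d_2-d_1-\ka_1(d_1-2)-\ka_2& \text{if $\eps=+$, $\ell\mid q+1$},\\[2pt]
 d_2-\ka(q^{n-3}+1)d_1-\ka(q^{n-2}+1)-\ka(q^2+1)&
   \text{if $\eps=+$, $\ell\nmid q+1$},\\[2pt]
 d_2-\ka_1(d_1-1)-\ka_2& \text{if $\eps=-$}.
\end{array}$$
Then the non-trivial simple $kG$-modules of dimension less than $b(G,\ell)$ are
exactly those in Tables~\ref{tab:odd} and~\ref{tab:even}, and $G$ has a simple
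module of dimension $b(G,\ell)$. In all cases $b(G,\ell)>q^{2m-10}$.
\end{thmA}

The second result uses the rank of a module, an even integer between $0$ and
$\nu$ defined in Section~\ref{sec:weil}.

\begin{thmA}\label{thm:B}
Let $r\ge1$ with $2r+2\le\nu$.
\begin{enumerate}
\item[\rm(a)] There is a bijection $\sigma\mapsto\eta_r(\sigma)$ from the simple
 $k\Sp_{2r}(q)$-modules onto the simple $kG$-modules of rank $2r$. These are all
 composition factors of the permutation module on $V^r$.
\item[\rm(b)] We have $N_r\dim\sigma\le\dim\eta_r(\sigma)\le
 (1+4q^{2r-\nu})N_r\dim\sigma$.
\item[\rm(c)] Every non-trivial simple $kG$-module of dimension less than
 $\hlf N_{r+1}$ is of the form $\eta_j(\sigma)$ with $1\le j\le r$.
\end{enumerate}
\end{thmA}

Here $N_r$ has order of magnitude $q^{r(m-2r-1)}$. So the case $r=2$ of (c)
already reaches dimension about $q^{3m-21}/2$.

The closest earlier result is due to Magaard and Malle \cite{MM}. They assume
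that $q$ is odd and $\ell\ge5$. For $m=2n\ge12$ they obtain the bound
$q^{4n-10}-q^{n+4}$ if $\ell\nmid q+1$. For $m=2n+1\ge11$ they obtain
$(q^{4n-8}-q^{2n})/2$ under a condition on the order of $q$ modulo $\ell$.
Theorem~\ref{thm:A} removes these hypotheses and gives the best possible bound.
The groups $\Spin_{2n+1}(2^f)\cong\Sp_{2n}(2^f)$, which we do not treat, were
handled by Guralnick and Tiep \cite{GT}. The gap in characteristic zero is due to
Nguyen \cite{Ng}. The entries of our tables that come from the permutation module
on singular points are known from Sin and Tiep \cite{ST}, and lower bounds for
the smallest degree from Hoffman \cite{Ho}.

Rank was introduced by Howe, and Li \cite{Li} classified the unitary
representations of low rank over local fields. The finite theory, including the
name $\eta$, is due to Gurevich and Howe \cite{GH}. For complex representations,
results of the type of Theorem~\ref{thm:B} are known; see \cite{GLT,LT,Pan}, and
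\cite{Kr} for symplectic groups. Our proof is a direct geometric argument
(Proposition~\ref{prop:ext}) which does not see the coefficient field. In
particular, unlike \cite{MM}, we need no unitriangularity of decomposition
matrices.

Section~\ref{sec:weil} constructs modules of small rank, and
Section~\ref{sec:locate} shows that there are no others, proving
Theorem~\ref{thm:B}. We compute the dimensions in rank~$2$ in
Section~\ref{sec:degrees} and prove Theorem~\ref{thm:A} in
Section~\ref{sec:main}. For $m\le10$ we do not obtain the optimal bound; see
Remark~\ref{rem:small}.

\section{Small modules from the Weil representation}\label{sec:weil}

\subsection{The rank of a module}
Fix a non-trivial character $\psi:\FF_q\to k^\times$. For $e\in V$ singular and
$w\in e^\perp$ we have the Siegel transformation
$$t(e,w):v\mapsto v+(v,e)w-(v,w)e-F(w)(v,e)e,$$
which we identify with its unipotent lift to $G$. It is additive in $w$, and
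$gt(e,w)g^{-1}=t(ge,gw)$. Put $Q_e=\{t(e,w)\mid w\in e^\perp\}$.

Let $X$ be totally singular, and choose a decomposition
$V=(X\oplus X')\perp V_X$ with $X'$ totally singular. The $t(x,w)$ with $x\in X$,
$w\in X^\perp$ generate the unipotent radical $R_X$ of the stabiliser of $X$.
Those with $w\in X$ generate a central subgroup $Z_X\cong\Lambda^2X$, with
$R_X/Z_X\cong X\otimes V_X$ and
\begin{equation}\label{eq:comm}
 [t(x,w),t(x',w')]=t(x,(w,w')x').
\end{equation}

A \emph{pair} $\xi=(X,\beta)$ consists of a totally singular subspace $X$ and an
alternating form $\beta$ on it. For a finite-dimensional $kG$-module $M$, let
$M_\xi$ be the subspace on which $t(x,x')$ acts by $\psi(\beta(x,x'))$ for all
$x,x'\in X$. We say that $\xi$ \emph{occurs} in $M$ if $M_\xi\ne0$. The
\emph{rank} of $M$ is the largest rank of a form that occurs. If $\tX\ge X$ is
totally singular, $M_\xi$ is the direct sum of the $M_\txi$ over the extensions
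$\txi$ of $\xi$ to $\tX$. For $m\ge7$ the long root elements $t(x,x')$ generate
$G$, so $G$ acts trivially on modules of rank~$0$.

\subsection{The Weil representation}
Give $Y=\FF_q^r\times\FF_q^r$ the symplectic form
$\langle(a,b),(a',b')\rangle=a\cdot b'-b\cdot a'$. Let
$\omega_r=\omega(V,Y)$ be the space of functions $V^r\to k$. For $v\in V$ and
$y=(a,b)$ put
$$(h(v,y)\phi)(v_1,\ldots,v_r)=\psi\Big(\sum_ib_i(v,v_i)+(a\cdot b)F(v)\Big)
  \phi(v_1+a_1v,\ldots,v_r+a_rv).$$
These operators act irreducibly and are additive in $v$. They satisfy
$h(\alpha v,y)=h(v,\alpha y)$, $gh(v,y)g^{-1}=h(gv,y)$ for $g\in\OO(V)$, and
\begin{equation}\label{eq:h}
\begin{aligned}
 h(v,y)h(v,y')&=\psi(F(v)\langle y,y'\rangle)\,h(v,y+y'),\\
 h(v,y)h(v',y')&=\psi((v,v')\langle y,y'\rangle)\,h(v',y')h(v,y).
\end{aligned}
\end{equation}

The Weil representation of $\Sp(Y)$ on $\omega(V,Y)$ satisfies
$gh(v,y)g^{-1}=h(v,gy)$, and transvections with centre $y$ act trivially on the
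fixed space of $h(V,y)$. It exists for all $q$. It is the tensor product of $\nu$
copies of the permutation module on $Y$ with the Weil representation of
$\Sp_{2r}(q)$ if $c=1$, or with the restriction of that of $\GU_{2r}(q)$ if $c=2$
(see \cite{Ge}). As transvections generate $\Sp(Y)$, the two properties determine
it. Hence it commutes with $\OO(V)$ and is compatible with orthogonal
decompositions of $V$ and of $Y$. We recall its mixed model.

\begin{lem}\label{lem:mixed}
Let $X$ be totally singular. Then $\omega(V,Y)$ is the direct sum of copies
$[\by,\omega(V_X,Y)]$ of $\omega(V_X,Y)$, indexed by $\by\in\Hom(X,Y)$, such that
$$\begin{aligned}
 t(x,x')[\by,\phi]&=\psi(\langle\by x,\by x'\rangle)[\by,\phi]&&(x,x'\in X),\\
 t(x,w)[\by,\phi]&=[\by,h(w,\by x)\phi]&&(x\in X,\ w\in V_X),\\
 (g_1,g_2)[\by,\phi]&=[\by g_1^{-1},g_2\phi]&&(g_1\in\GL(X),\ g_2\in\OO(V_X)),\\
 g[\by,\phi]&=[g\by,g\phi]&&(g\in\Sp(Y)).
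\end{aligned}$$
\end{lem}

\begin{proof}
The fixed space of $h(X,Y)$ consists of the $X^r$-invariant functions supported
on $(X^\perp)^r$. We identify it with $\omega(V_X,Y)$. Both $R_X$ and $\GL(X)$ fix
it pointwise. For dual bases $(e_i)$ of $X$ and $(f_i)$ of $X'$ put
$[\by,\phi]=\prod_ih(f_i,\by e_i)\phi$. By \eqref{eq:h} this is independent of
the bases, and $h(x,z)$ acts on it by $\psi(\langle z,\by x\rangle)$. The
decomposition and the last two formulas follow.

The element $t(e_i,\alpha e_j)$ sends $f_i$ to $f_i+\alpha e_j$ and $f_j$ to
$f_j-\alpha e_i$. The element $t(e_i,w)$ sends $f_i$ to $f_i+w-F(w)e_i$. Both fix
the other $f$'s. Moving the new factors to the right with \eqref{eq:h} gives the
first two formulas.
\end{proof}

\subsection{The functor $\tau_r$}
Whenever $\tau_r$ appears we assume $r\ge1$ and $m\ge4r+3$, so that $2r<\nu$. Let
$\cX_r$ be the set of pairs $\xi=(X,\beta)$ with $\dim X=2r$ and $\beta$
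non-degenerate. Then $G$ is transitive on $\cX_r$. The stabiliser of $\xi$ is
$R_X\rtimes(\Sp(X)\times G_X)$, where $G_X=\Spin(V_X)$ is generated by Siegel
transformations.

Take $Y=(X,\beta)$ and $\by=\mathrm{id}$ in Lemma~\ref{lem:mixed}. This makes
$E_\xi=\omega(V_X,X)$ a module for the stabiliser, with $\Sp(X)$ acting by the
Weil representation. By \eqref{eq:comm}, $E_\xi$ is the only simple $kR_X$-module
lying above $\beta$. Thus
$$M_\xi\cong E_\xi\otimes\tau_r(M),\qquad \tau_r(M):=\Hom_{R_X}(E_\xi,M).$$
Here $\tau_r$ is an exact functor to $k[\Sp_{2r}(q)\times G_X]$-modules, and it
commutes with reduction modulo $\ell$.

Call $M$ \emph{$r$-small} if $Q_e$ acts trivially on $M_\txi$ for every pair
$\txi$ of dimension $2r+1$ whose form has one-dimensional radical
$\langle e\rangle$. This property passes to subquotients and direct sums. For a
$k\Sp(Y)$-module $\sigma$ put
$\Theta_r(\sigma)=(\omega_r\otimes\sigma)^{\Sp(Y)}$.

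\begin{lem}\label{lem:theta}
\begin{enumerate}
\item[\rm(a)] $\omega_r$ and $\Theta_r(\sigma)$ are $r$-small, and
 $\tau_r(\Theta_r(\sigma))\cong\sigma$.
\item[\rm(b)] Let $\lambda$ be a linear character of $\Sp_4(q)$, and denote its
 restriction to $\Sp_2(q)$ by the same letter. Then
 $\tau_1(\Theta_2(\lambda))\cong\lambda\boxtimes\Theta_1'(\lambda)$, where the
 dash refers to the space $V_X$ of dimension $m-4$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\by:\tX\to Y$ pulls back $\langle\,,\rangle$ to a form of rank $2r$ with
radical $\langle e\rangle$, then $\by$ is onto and $\by e=0$. So $[\by,\phi]$ is
fixed by $h(e,Y)$, and hence by $Q_e$. Thus $\omega_r$ is $r$-small.

For $j\le r$, Lemma~\ref{lem:mixed} gives
$\tau_j(\omega_r)=\bigoplus_\by\omega(V_X,(\by X)^\perp)$, the sum being over the
isometric embeddings $\by:X\to Y$. The group $\Sp(Y)$ permutes the summands
transitively, with stabiliser $\Sp((\by X)^\perp)$. An element $g\in\Sp(X)$ maps
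the summand at $\by$ identically onto that at $\by g^{-1}$. For $j=r$ this is the
regular bimodule, which gives (a). The case $(j,r)=(1,2)$ gives (b).
\end{proof}

\section{Locating the modules of low rank}\label{sec:locate}

\subsection{Criteria for smallness}

\begin{lem}\label{lem:small}
\begin{enumerate}
\item[\rm(a)] If $M$ is $r$-small, it has rank at most $2r$, and $G_X$ acts
 trivially on $\tau_r(M)$.
\item[\rm(b)] If $2r+2\le\nu$ and $M$ has rank at most $2r$, then $M$ is
 $r$-small.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If a form of larger rank occurs, choose a non-degenerate subspace
$X\perp\langle e,e'\rangle$ for it, with $\dim X=2r$. Then $Q_e$ acts
non-trivially on the space attached to its restriction to $X+\langle e\rangle$, a
contradiction.

Now let $\xi\in\cX_r$, let $e\in V_X$ be singular, and let $\txi$ be the
extension of $\xi$ to $\tX=X+\langle e\rangle$ with radical $\langle e\rangle$.
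Taking fixed points of the $t(x,e)$, $x\in X$, gives
\begin{equation}\label{eq:tilde}
 M_\txi\cong\omega(V_\tX,X)\otimes\tau_r(M).
\end{equation}
The $t(e,w)$ with $w\in V_\tX$ act trivially on the first factor, so also on
$\tau_r(M)$. As $e$ varies, they generate $G_X$.

(b) Let $\txi$ be a pair on $\tX$ of dimension $2r+1$ with radical
$\langle e\rangle$. Let $w\in\tX^\perp\setminus\tX$ be singular. An extension
$\hat\beta$ to $\hat X=\tX+\langle w\rangle$ with $\hat\beta(e,w)\ne0$ is
non-degenerate, so it does not occur. Hence $t(e,w)$ is trivial on $M_\txi$. Since
$\tX^\perp/\tX$ is spanned by singular vectors, this holds for all
$w\in\tX^\perp$.

Fix such an $\hat X$ and an extension $\hat\xi$ that occurs. Its radical is a
plane $\langle e,e'\rangle$. Choose $f'\in\tX^\perp$ with $(e',f')=1$. For
$w\in\langle e,e'\rangle^\perp$ the element $g=t(e',w)$ fixes $e$ and $\hat\xi$.
So $t(e,gf')=gt(e,f')g^{-1}$ is trivial on $M_{\hat\xi}$. As
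$gf'\equiv w\pmod{\tX^\perp}$, so is $t(e,w)$. These $w$ together with $f'$ span
$e^\perp$. Thus $Q_e$ is trivial on each $M_{\hat\xi}$, and hence on $M_\txi$.
\end{proof}

\begin{lem}\label{lem:one}
Let $r\ge2$ and $\dim\tau_r(M)=1$. Then $M$ is $r$-small, or some pair of
dimension $2r+2$ and rank $2r$ occurs in $M$.
\end{lem}

\begin{proof}
Any pair of dimension $2r+1$ and rank $2r$ arises as in \eqref{eq:tilde}. The
elements $t(x,w)$ with $x\in X$, $w\in V_\tX$ act irreducibly on $M_\txi$, as
$h(w,x)$. The $t(e,w)$ act by scalars $\psi((u,w))$, for some $u\in V_\tX$.

For $y\in X$ define $y'\in X'$ by $(x,y')=\beta(x,y)$ for all $x\in X$. Then
$t(e,y')$ stabilises $\txi$. It conjugates $t(x,w)$ to $t(x-\beta(x,y)e,w)$, which
acts as $\psi(-\beta(x,y)(u,w))h(w,x)$. By \eqref{eq:h} and Schur's lemma,
$t(e,y')$ acts as $\gamma(y)h(u,y)$ for a scalar $\gamma(y)$. Conjugation by
$\Sp(X)$ shows that $\gamma$ has a constant value $\gamma_0$ on $X\setminus\{0\}$.

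Additivity of $t(e,\cdot)$ now gives $\gamma_0\,\psi(F(u)\beta(y,z))=1$ for
linearly independent $y,z$. As $r\ge2$, $\beta(y,z)$ takes every value. So
$\gamma_0=1$ and $F(u)=0$. If $u=0$ then $Q_e$ is trivial on $M_\txi$. Otherwise
the $t(e,\alpha u)$ are trivial on $M_\txi$, so every extension of $\txi$ to
$\tX+\langle u\rangle$ that occurs has rank $2r$.
\end{proof}

\subsection{Extending submodules}
The following is the key step.

\begin{prop}\label{prop:ext}
Let $M$ be $r$-small. Then every $\Sp_{2r}(q)$-submodule $\tau'$ of $\tau_r(M)$
equals $\tau_r(M')$ for some $kG$-submodule $M'$ of $M$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:small}(a), $E_\xi\otimes\tau'$ is invariant under the stabiliser
of $\xi$. So we obtain subspaces $M'_\xi\le M_\xi$, for $\xi\in\cX_r$, with
$gM'_\xi=M'_{g\xi}$. Let $M'$ be their sum. It suffices to show, for each
$\xi_0=(X_0,\beta_0)\in\cX_r$, that the $Z_{X_0}$-equivariant projection
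$M\to M_{\xi_0}$ maps $M'$ into $M'_{\xi_0}$.

Suppose not. Then there is a linear form $\vhi$ on $M$ which vanishes on
$M'_{\xi_0}$ but not on $M'$, and satisfies
\begin{equation}\label{eq:phi}
 \vhi(t(x,x')v)=\psi(\beta_0(x,x'))\vhi(v)\qquad(x,x'\in X_0,\ v\in M).
\end{equation}
Call $\xi\in\cX_r$ \emph{active} if $\vhi(M'_\xi)\ne0$. No pair on $X_0$ is
active.

Let $\xi=(X,\beta)$ be active and $\tX>X$ totally singular of dimension $2r+1$.
Since $Z_\tX\le R_X$, the space $M'_\xi$ is the sum of its intersections with the
$M_\txi$. Suppose $v$ lies in one of them and $\vhi(v)\ne0$. Let
$\langle e\rangle$ be the radical of $\txi$, so $e\notin X$. Then $Q_e$ fixes $v$,
with two consequences.
\begin{enumerate}
\item[(i)] We have $e\notin X_0$, by \eqref{eq:phi} and the non-degeneracy of
 $\beta_0$.
\item[(ii)] We have $v\in M'_{g\xi}$ for all $g\in Q_e$. In particular, every
 complement to $\langle e\rangle$ in $\tX$ carries an active pair.
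\end{enumerate}
Choose an active $\xi=(X,\beta)$ with
$(\dim(X\cap X_0^\perp),\dim(X\cap X_0))$ lexicographically maximal. Put
$I=X\cap X_0$, a proper subspace of $X$. Let $K\ne0$ be its orthogonal space in
$X$ with respect to $\beta$.

\emph{Step 1: $X\cap X_0^\perp=I$.} Suppose $y\in X_0\cap X^\perp$ is not in $X$,
and take $\tX=X+\langle y\rangle$. By (i) and (ii), some active pair lives on a
hyperplane of $\tX$ containing $I+\langle y\rangle$. This hyperplane meets
$X_0^\perp$ in dimension at least $\dim(X\cap X_0^\perp)$, contradicting
maximality. So $X_0\cap X^\perp=I$. The pairing between $X$ and $X_0$ has left and
right kernels of the same dimension, and the claim follows.

\emph{Step 2: if $w\in(X+X_0)^\perp\setminus X$ is singular, then
$\vhi(t(x,w)v)=\vhi(v)$ for all $x\in K$ and $v\in M'_\xi$.} Take
$\tX=X+\langle w\rangle$, so that $\tX\cap X_0^\perp=I+\langle w\rangle$. Consider
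an extension $\txi=(\tX,\tilde\beta)$ with $\vhi(M'_\xi\cap M_\txi)\ne0$. By (ii)
and maximality its radical lies in $I+\langle w\rangle$. So it is spanned by some
$w+i$ with $i\in I$. Then $\tilde\beta(x,w)=-\beta(x,i)=0$, and $t(x,w)$ is
trivial on $M_\txi$. On the other summands of $M'_\xi$ both sides vanish.

\emph{Step 3: $K\le I$.} By Step~1, $(X+X_0)^\perp/I$ is non-degenerate of Witt
index $\nu-2r\ge1$. Choose singular $w,w'\in(X+X_0)^\perp$ with $(w,w')=1$. By
Step~2 and \eqref{eq:comm}, $t(x,x')$ preserves the non-zero form
$\vhi|_{M'_\xi}$ for all $x,x'\in K$. So $\beta$ vanishes on $K$, which means
$K\le I$.

\emph{Step 4: the contradiction.} Choose $x\in K$ and $a\in X_0$ with
$\psi(\beta_0(x,a))\ne1$. Take $\tX=X+\langle w\rangle$ and
$v\in M'_\xi\cap M_\txi$ with $\vhi(v)\ne0$. As in Step~2, the radical of $\txi$
is spanned by some $e\in w+I$. The element $g=t(e,-a)$ fixes $I$ pointwise, and
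$$gX=\{y+(y,a)e\mid y\in X\}.$$
By (ii), $v\in M'_{g\xi}$. Moreover $gX\cap X_0^\perp=I$ and $gK=K$, so Step~2
applies to $g\xi$ as well. The vector $w'-a$ is singular and orthogonal to both
$gX$ and $X_0$. It is not in $gX$, since $(w'-a,w)=1$. Step~2 for $g\xi$, then
\eqref{eq:phi}, then Step~2 for $\xi$ give
$$\vhi(v)=\vhi(t(x,-a)t(x,w')v)=\psi(-\beta_0(x,a))\vhi(v).$$
This contradicts the choice of $x$ and $a$.
\end{proof}

\begin{thm}\label{thm:bij}
Let $m\ge4r+3$. Then $\tau_r$ induces a bijection from the simple $r$-small
$kG$-modules with $\tau_r(M)\ne0$ onto the simple $k\Sp_{2r}(q)$-modules. The
preimage $\eta_r(\sigma)$ of $\sigma$ is the unique composition factor of
$\Theta_r(\sigma)$ of rank $2r$, and it occurs once.
\end{thm}

\begin{proof}
If $M$ is such a module, then $\tau_r(M)$ is simple by
Proposition~\ref{prop:ext}. Suppose $\tau_r(M_1)\cong\tau_r(M_2)$. The graph of an
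isomorphism is $\tau_r$ of a submodule of $M_1\oplus M_2$. This submodule differs
from $0$, $M_1$, $M_2$ and $M_1\oplus M_2$, so $M_1\cong M_2$. The rest follows
from Lemma~\ref{lem:theta}(a) and the exactness of $\tau_r$.
\end{proof}

\subsection{Dimension estimates}
Fix a maximal totally singular subspace $X$. Let $\mu_j$ be the average of
$\dim M_{(X,\beta)}$ over the forms $\beta$ of rank $2j$. Then
\begin{equation}\label{eq:mu}
 \dim M=\sum_ja_j(\nu)\mu_j,\qquad
 q^{ci}\dim\tau_i(M)=\sum_{j\ge i}a_{j-i}(\nu-2i)\mu_j.
\end{equation}
Indeed, for $\xi\in\cX_i$ we have $\dim M_\xi=q^{i(m-4i)}\dim\tau_i(M)$. If $\xi$
lives on a subspace of $X$, it has $q^{2i(\nu-2i)}a_{j-i}(\nu-2i)$ extensions of
rank $2j$ to $X$. Now average over these $\xi$. In particular
\begin{equation}\label{eq:low}
 \dim M\ge N_r\dim\tau_r(M)\quad\text{if $M$ has rank $2r$}.
\end{equation}

By \eqref{eq:comm}, $q^{cj}$ divides $\dim M_{(X,\beta)}$ when $\beta$ has rank
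$2j$. The stabiliser of $X$ induces on $X$ every element of square determinant. So
the forms of rank $2j$ make up one orbit, unless $2j=\nu$ and $q$ is odd, when
there are at most two orbits, of equal length. Put $N_j^*=N_j/2$ in that case and
$N_j^*=N_j$ otherwise. Then any module of rank $2j$ has dimension at least
$N_j^*$. From
$$N_{j+1}/N_j=q^{c+2j}(q^{\nu-2j}-1)(q^{\nu-2j-1}-1)/(q^{2j+2}-1)$$
we get
\begin{equation}\label{eq:ratio}
 \frac{N_{j+1}^*}{N_j}>\begin{cases}5&\text{if }2j+2<\nu,\\
 q^c(q-1)(1-q^{-2})/\gcd(2,q-1)\ge\frac34&\text{if }2j+2=\nu.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (a) follows from Lemma~\ref{lem:small} and Theorem~\ref{thm:bij}. Part (c)
follows from (a) and \eqref{eq:ratio}. The lower bound in (b) is \eqref{eq:low}.

By Lemma~\ref{lem:mixed} with $X$ maximal, $\dim\Theta_r(\sigma)$ is at most
$q^{cr}\dim\sigma$ times the number of $\Sp(Y)$-orbits on $\Hom(X,Y)$. By Witt's
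theorem an orbit is determined by the kernel and the pulled-back form. So the
surjective maps give $a_r(\nu)$ orbits, and those of rank $i<2r$ give at most
$t_i=\binom{\nu}{i}_qq^{i(i-1)/2}$. For $i<2r$ we have
$$t_i/t_{i+1}<q/(q^{\nu-i}-1)\le\tfrac87q^{2r-\nu}\le\tfrac27.$$
Also $a_r(\nu)=t_{2r}\prod_{i=1}^r(1-q^{1-2i})>\frac25t_{2r}$. Hence
$\sum_{i<2r}t_i\le\frac85q^{2r-\nu}t_{2r}\le4q^{2r-\nu}a_r(\nu)$.
\end{proof}

\section{Small degree Brauer characters}\label{sec:degrees}

In this section $m\ge7$. We compute $\dim\eta_1(\sigma)$.

\subsection{Hecke algebras}
Let $UT$ be a Borel subgroup of $G$, with unipotent radical $U$, and let $e_U$ be
the idempotent of $U$. The exact functor $M\mapsto M^U$ sends simple modules to
zero or to simple $e_UkGe_U$-modules, and the non-zero images are pairwise
non-isomorphic. If $T$ acts trivially on $M^U$, then $M^U$ is a module for the
Iwahori--Hecke algebra $\cH$ of $G$.

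Let $\cH_B$ be the Hecke algebra of type $B_\nu$ with
$$(T_0-Q_1)(T_0-Q_2)=0,\qquad (T_i-q)(T_i+1)=0\quad(i\ge1).$$
For $(Q_1,Q_2)=(q^c,-1)$ we have $\cH=\cH_B$ if $c>0$, while $\cH$ is the
subalgebra of type $D_\nu$ if $c=0$. Let $S^{\lambda,\mu}$ be the Specht modules
of $\cH_B$ \cite{DJM}. In the Grothendieck group of $\cH$ put
$$S_j=[S^{(\nu-j,j),\emptyset}],\qquad P_j=[S^{(\nu-j),(j)}].$$
So $S_0=P_0$ corresponds to the trivial $kG$-module.

The \emph{weights} of a module are the tuples of generalised eigenvalues of the
Jucys--Murphy elements. Those of $S^{(a),(a')}$ are the shuffles of
$Q_1(1,q,\ldots,q^{a-1})$ and $Q_2(1,q,\ldots,q^{a'-1})$. For $c=0$, the twist
$T_0\mapsto-T_0$ fixes $\cH$, negates weights, and interchanges
$[S^{\lambda,\mu}]$ and $[S^{\mu,\lambda}]$. We use two known facts.

\smallskip\noindent
(J) The classes $S_1-\ka([\nu])S_0$ and, for $\nu\ge5$,
$S_2-\ka_1(S_1-S_0)-\ka_2S_0$ are those of simple modules, distinct from each
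other and from $S_0$. These are the first cases of James's decomposition numbers
for two-part partitions \cite[Thm.~20.6]{Ja}.

\smallskip\noindent
(Z) Let $a+a'=\nu$, $0<i\le a<i+a'$ and $Q_2=q^iQ_1$. Then
$[S^{(a),(a')}]-[S^{(i+a'),(a-i)}]$ is the class of a module. For $i=1$ it is
$[S^{\emptyset,(a',a)}]$. In characteristic zero this is Zelevinsky's description
of the product of two linked segments \cite[Prop.~4.6]{Ze}, the second factor for
$i=1$ being recognised by its weights. It persists under reduction modulo $\ell$.

\smallskip
For odd $q$ let $\chi$ be the quadratic character of $\FF_q^\times$, and let
$\chi=1$ for even $q$. Let $t_1,\ldots,t_\nu$ be the standard diagonal coordinates
on $T$.

\begin{lem}\label{lem:hecke}
Let $2j<\nu$.
\begin{enumerate}
\item[\rm(a)] If $c=0$ and $\ell\mid q+1$, then $P_j=S_0+\ldots+S_j$.
\item[\rm(b)] Let $\ell\ne2$, and $\ell\nmid q+1$ if $c=0$. Then $S_0$ occurs
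 $\ka(q^{\nu+c-1}+1)$ times in $P_1$.
\item[\rm(c)] Let $c=1$ and $\ell=2$. Let $\rho$ be an ordinary representation
 such that $\rho^U$ affords each character $\chi(t_{i_1}\cdots t_{i_j})$,
 $i_1<\ldots<i_j$, of $T$ once, and no other. Then the reduction of $\rho^U$ has
 class $S_0+\ldots+S_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (Z) with $i=1$ and $a=j$ we have $P_j=P_{j-1}+S_j$.

(b) The weight $q^c(1,q,\ldots,q^{\nu-1})$ of $S_0$ arises as a shuffle in
$S^{(\nu-1),(1)}$ only if $-1$ comes last and equals $q^{\nu+c-1}$. In that case
$S_0$ occurs, by (Z) with $a=i=\nu-1$. For $c=0$ the twisted weight
$(-1,-q,\ldots)$ is not a shuffle, as $-q\ne1$ in $k$.

(c) The elements $e_U\dot we_U$ are invertible over the ring of $2$-adic
coefficients and permute the $T$-eigenlines transitively. So $\rho^U$ has a
monomial lattice. Modulo~$2$ the torus acts trivially and $\cH$ is the group
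algebra of $W(B_\nu)$. The reduction is then induced from a linear character of
$W(B_j)\times W(B_{\nu-j})$, which must be trivial. So it is the permutation
module on $j$-subsets, and Young's rule applies.
\end{proof}

\subsection{The modules of rank two}
Put $z_\pm=\lfloor((q\mp1)_{\ell'}-1)/2\rfloor$, where $x_{\ell'}=x$ if $\ell=0$.
The first two columns of the tables list the simple modules $\sigma$ of
$S=\SL_2(q)$, beginning with the trivial one. A row is present only if its
condition holds.

\begin{table}[htbp]
\caption{The modules $\eta_1(\sigma)$ of $\Spin_{2n+1}(q)$, of dimension
$d-\delta$}\label{tab:odd}
{\small\[\renewcommand{\arraystretch}{1.35}\begin{array}{|l|l|l|l|}
\hline
\dim\sigma&\text{number}&d&\delta\\ \hline
1&1&(q^{2n}-1)/(q^2-1)&\ka(2)(1+\ka(n))\\
(q-1)/2&1&\hlf q(q^n-1)(q^{n-1}-1)/(q+1)&0\\
(q-1)/2&1&\hlf q(q^n+1)(q^{n-1}+1)/(q+1)&\ka(q+1)\\
(q+1)/2&1\ (\ell\ne2)&\hlf q(q^n+1)(q^{n-1}-1)/(q-1)&\ka([n])\\
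(q+1)/2&1\ (\ell\ne2)&\hlf q(q^n-1)(q^{n-1}+1)/(q-1)&\ka(q^n+1)\\
q&1\ (\ell\nmid q+1)&q(q^{2n}-1)/(q^2-1)&0\\
q-1&1\ (2\ne\ell\mid q+1)&(q^{2n}-1)/(q+1)&0\\
q\pm1&z_\pm&(q^{2n}-1)/(q\mp1)&0\\ \hline
\end{array}\]}
\end{table}

\begin{table}[htbp]
\caption{The modules $\eta_1(\sigma)$ of $\Spin_{2n}^\eps(q)$, of dimension
$d-\delta$. Here $\delta_0=1+\ka([n])$ if $\ell\mid q+1$, and
$\delta_0=\ka(q^{n-1}+1)$ otherwise}\label{tab:even}
{\small\[\renewcommand{\arraystretch}{1.6}\begin{array}{|l|l|l|l|l|}
\hline
\dim\sigma&\text{number}&d&\delta\ (\eps=+)&\delta\ (\eps=-)\\ \hline
1&1&q\frac{(q^n-\eps1)(q^{n-2}+\eps1)}{q^2-1}&\delta_0&\ka([n-1])\\
(q-1)/2&2\ (2\nmid q)&\frac{(q^n-\eps1)(q^{n-1}-\eps1)}{2(q+1)}&0&\ka(2)\\
(q+1)/2&2\ (2\nmid q,\ \ell\ne2)&\frac{(q^n-\eps1)(q^{n-1}+\eps1)}{2(q-1)}&0&0\\
q&1\ (\ell\nmid q+1)&q^2\frac{q^{2n-2}-1}{q^2-1}&\ka([n])&\ka(q^n+1)\\
q-1&1\ (2\ne\ell\mid q+1)&\frac{(q^n-\eps1)(q^{n-1}-\eps1)}{q+1}&0&1\\
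q\pm1&z_\pm&\frac{(q^n-\eps1)(q^{n-1}\pm\eps1)}{q\mp1}&0&0\\ \hline
\end{array}\]}
\end{table}

\begin{prop}\label{prop:tables}
The dimensions of the $\eta_1(\sigma)$ are as in Tables~\ref{tab:odd}
and~\ref{tab:even}.
\end{prop}

\begin{proof}
Each $\sigma$ lifts to an ordinary representation $\tsi$. In the penultimate rows
take $\tsi$ cuspidal with parameter of order $\ell$. In the last rows the
parameter has $\ell'$-order greater than~$2$. Put $\rho=\eta_1(\tsi)$. By
Theorem~\ref{thm:bij} its reduction is $\eta_1(\sigma)$ plus some number $\delta$
of trivial modules. We must find $\dim\rho$ and $\delta$.

Work first in characteristic zero. Let $\omega_\an=\omega(V_X,Y)$ for maximal $X$
and $r=1$. As an $S$-module it is as follows.
\begin{itemize}
\item For $c=0$ it is trivial.
\item For $c=1$ it is the sum of two representations of degrees $(q\pm1)/2$.
\item For $c=2$ it is $\bigoplus_\theta\theta\boxtimes\sigma_\theta$ under
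 $\SO_2^-(q)\times S$. Here $\sigma_1$ is the Steinberg representation. The other
 $\sigma_\theta\cong\sigma_{\theta^{-1}}$ are cuspidal of degree $q-1$, and split
 into two halves if $\theta$ has order~$2$.
\end{itemize}
By Lemma~\ref{lem:mixed}, the $S$-character of $\omega_1$ agrees with that of
$\omega_\an$ on non-unipotent elements, and is $q^\nu$ times it on transvections.
The $G$-fixed space in $\omega_1$ is the direct sum of the $q+1$ lines fixed by
the groups $h(V,y)$, $y\ne0$. As an $S$-module it is the principal series
$\Ind(\chi^m)$. The character table of $S$ now gives $\dim\rho=d$. (This dual pair
computation is that of \cite[\S5]{LOST}, and the degrees are those of \cite{Ng}.)

Next apply Lemma~\ref{lem:mixed} with $X=\langle e\rangle$. The space
$\omega_1^{Q_e}$ is the sum of $[0,\omega(V_X,Y)]$ and of one $\OO(V_X)$-fixed
line for each $y\ne0$. By iteration,
$$\omega_1^U\cong\omega_\an\oplus\bigoplus_{i=1}^\nu\bigoplus_\alpha\Ind(\alpha),$$
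where $\alpha$ runs over the characters of $\FF_q^\times$. The torus $T$ acts on
the summand indexed by $(i,\alpha)$ through $(\alpha\chi^m)(t_i)^{\pm1}$. It acts
on $\omega_\an$ through its projection onto $\SO(V_X)$, $X$ maximal.

Now $\delta$ is the multiplicity of $S_0$ in the reduction of $\rho^U$. So
$\delta=0$ unless some character of $T$ on $\rho^U$ has $\ell$-power order (order
$1$ if $\ell=0$). Three cases remain.

(1) \emph{$\tsi$ is a constituent of $\Ind(\chi^m)$.} The two resulting $\rho$ are
the non-trivial constituents of the permutation module on singular points, whose
$U$-fixed space is $S_0+S_1+P_1$. Comparing dimensions, $\rho^U$ is $P_1$ if the
dual of $\tsi$ occurs in $\omega_\an$, and $S_1$ otherwise. Then (J) and
Lemma~\ref{lem:hecke}(a),(b) give $\delta$.

(2) \emph{$c=1$, $\ell=2$ and $\tsi=1$.} By Lemma~\ref{lem:hecke}(c) the class is
$S_0+S_1$, so $\delta=1+\ka(n)$.

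(3) \emph{$\tsi$ is cuspidal and its dual occurs in $\omega_\an$.} Then $\rho^U$
lies in the summand $\omega_\an$, on which $T_i$ acts by $q$ for $i\ge1$.

If $c=1$, then $\rho^U$ is a line with trivial $T$-action. As $\rho$ is
non-trivial, $T_0$ acts by $-1$. So $\delta=\ka(q+1)$.

If $c=2$ and $\theta$ has odd order $\ell$, then $T_0$ interchanges the two lines
affording $\theta^{\pm1}$, so it has trace~$0$. Its eigenvalues modulo $\ell$ are
therefore $q^2=1$ and $-1$, once each. So $\delta=1$.

If $c=2$ and $\theta$ has order $\ell=2$, then $\rho^U$ is a line. Its reduction
is $S_0$, the only one-dimensional $\cH$-module. So $\delta=1$.
\end{proof}

\begin{rem}
In the explicit corrections in Section~4 of the arXiv version of \cite{MM},
$q^n-1$ and $q^{n-1}-1$ stand where our tables have $[n]$ and $[n-1]$. This makes
a difference only when $\ell\mid q-1$.
\end{rem}

\section{The main result}\label{sec:main}

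Let $m\ge11$. By Theorem~\ref{thm:B}, the non-trivial simple modules of rank at
most~$2$ are the $\eta_1(\sigma)$, and they have dimension at most $q^m$. The
formulas for $N_2$ and $d_2$ give
\begin{equation}\label{eq:d2}
 q^m<N_2<d_2<\tfrac85N_2;
\end{equation}
the ratio $d_2/N_2$ is largest for $\Spin_{12}^+(2)$, where it is $11/7$. We have
to show that the least dimension of a simple module of rank at least~$4$ is
$b(G,\ell)$.

\subsection{Reduction to $\eta_2(1)$}
The only non-trivial linear character of a group $\Sp_4(q)$ is the sign character
$\sgn$ of $\Sp_4(2)\cong\mathfrak S_6$.

\begin{lem}\label{lem:lin}
Let $G\ne\Spin_{12}^+(2),\Spin_{12}^+(3)$, and let $M$ be simple of rank at
least~$4$ with $\dim M\le d_2$. Then $M\cong\eta_2(\lambda)$ for a linear
character $\lambda$.
\end{lem}

\begin{proof}
By \eqref{eq:ratio}, $N_j^*>\frac85N_2$ for $3\le j\le\nu/2$. So $M$ has rank~$4$,
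and $\dim\tau_2(M)=1$ by \eqref{eq:low}. It is $2$-small by
Lemma~\ref{lem:small}(b) if $\nu\ge6$, and by Lemma~\ref{lem:one} if $\nu=5$. Now
apply Theorem~\ref{thm:bij}.
\end{proof}

\begin{lem}\label{lem:est}
For linear $\lambda$, with the dash as in Lemma~\ref{lem:theta}(b),
$$\dim\eta_2(\lambda)\ge N_2+q^ca_1(\nu)
  \big(\dim\eta_1'(\lambda)-q^ca_1(\nu-2)\big).$$
In particular $\dim\eta_2(\sgn)>d_2$ for $G=\Spin_{2n}^-(2)$.
\end{lem}

\begin{proof}
The other composition factors of $\Theta_2(\lambda)$ are $1$-small, so $G_X$ acts
trivially on their images under $\tau_1$. By Lemma~\ref{lem:theta}(b),
$\eta_1'(\lambda)$ is therefore a composition factor of
$\tau_1(\eta_2(\lambda))$. The inequality follows from \eqref{eq:mu} with $i=1$
and $\mu_2=q^{2c}$.

For $\Spin_{2n}^-(2)$ put $x=2^{\nu-2}$. Table~\ref{tab:even} gives
$\dim\eta_1'(\sgn)\ge(2x+1)(x+1)/3-1$. Hence
$$\dim\eta_2(\sgn)-N_2\ge\tfrac43(4x-1)(2x-1)(3x-2)
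  >\tfrac23(4x-1)^2(x-2)=d_2-N_2.\qedhere$$
\end{proof}

\subsection{The general case}

\begin{prop}\label{prop:gen}
Let $G\ne\Spin_{2n}^+(2),\Spin_{12}^+(3)$. Then the simple module of least
dimension among those of rank at least~$4$ is $\eta_2(1)$, and
$\dim\eta_2(1)=b(G,\ell)$.
\end{prop}

\begin{proof}
There is an ordinary irreducible representation $\rho$ of degree $d_2$, as
follows. For even $m$ it is the unipotent one with symbol $\binom{n-2}{2}$ or
$\binom{2,n-2}{-}$ (see \cite[Tables~3 and~4]{MM}). Then $\rho^U=P_2$ if
$\eps=+$, and $\rho^U=S_2$ if $\eps=-$. For odd $m$ it is the semisimple
representation attached to an involution of the dual group with centraliser of
type $C_2C_{n-2}$. It occurs once in the principal series of $\chi(t_1t_2)$, so
$\rho^U$ affords each $\chi(t_it_j)$, $i<j$, once.

By \eqref{eq:d2}, $\rho$ has rank at least~$4$. By Lemmas~\ref{lem:lin}
and~\ref{lem:est} for $\ell=0$, it is the ordinary $\eta_2(1)$. So its reduction
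contains the modular $\eta_2(1)$ once, and the same two lemmas give the first
claim. By Lemma~\ref{lem:theta}(b), every other composition factor is $\eta_1(1)$
or trivial. Both of these have non-zero $U$-fixed points, so their multiplicities
can be read off from $\rho^U$. Note that the ordinary $\eta_1(1)$ has degree
$d_1$.

\emph{$m$ odd, $\ell\ne2$.} The characters $\chi(t_it_j)$ of $T$ are non-trivial
and differ from the $\chi(t_i)$, since $n\ge5$. So $\rho$ remains irreducible.

\emph{$\eps=-$.} The ordinary $\eta_j(1)$, $j=1,2$, correspond to $S_j$. By (J),
the dimension is $d_2-\ka_1(d_1-1)-\ka_2$.

\emph{$m$ odd and $\ell=2$, or $\eps=+$ and $\ell\mid q+1$.} By
Lemma~\ref{lem:hecke}(a),(c), the ordinary $\eta_j(1)$ correspond to
$S_0+\ldots+S_j$. By (J), the dimension is $d_2-d_1-\ka_1(d_1-2)-\ka_2$.

\emph{$\eps=+$ and $\ell\nmid q+1$.} Here $\ell\ne2$ and $\nu=n\ge6$. The
$\cH$-module $\eta_1(1)^U$ is the only composition factor of $P_1$ other than
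$S_0$, and occurs once. So it extends to a composition factor $L$ of the
$\cH_B$-module $S^{(n-1),(1)}$. By Clifford theory we must count, in
$S^{(n-2),(2)}$, the two extensions of $S_0$, the module $L$, and its twist. Put
$$\bw=(1,q,\ldots,q^{n-1}),\qquad \bw'=(-1,1,q,\ldots,q^{n-2}).$$
The extensions of $S_0$ have weights $\pm\bw$. The weight $\bw'$ of
$S^{(n-1),(1)}$ differs from these, so it belongs to $L$, and $-\bw'$ belongs to
its twist.

We count these four weights among the shuffles of $(1,\ldots,q^{n-3})$ and
$(-1,-q)$. If $q=1$ in $k$, none occurs, as one sees by counting entries $-1$.
Otherwise $q^2\ne1$, and:
\begin{itemize}
\item $\bw$ forces $-1,-q$ to come last, and $q^{n-2}=-1$;
\item $-\bw$ forces them to come first, and $q^2=-1$;
\item $\bw'$ forces $-1$ to come first and $-q$ last, and $q^{n-3}=-1$;
\item $-\bw'$ forces the shuffle to begin $(1,-1,-q,q)$, which is impossible as
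 $q\ne-q^2$.
\end{itemize}
So the four multiplicities are at most $\ka(q^{n-2}+1)$, $\ka(q^2+1)$,
$\ka(q^{n-3}+1)$ and~$0$. These bounds are attained, by (Z) with $(a,i)=(n-2,n-2)$,
with $(2,2)$ after twisting, and with $(n-2,n-3)$. Finally, if
$\ell\mid q^{n-3}+1$ then $\ell\nmid q^{n-1}+1$, so $\dim\eta_1(1)=d_1$. This
gives the stated value.
\end{proof}

\subsection{The exceptional cases}

\begin{prop}\label{prop:exc}
Let $G=\Spin_{2n}^+(2)$ or $\Spin_{12}^+(3)$. Then the least dimension of a simple
module of rank at least~$4$ is $N_2$, respectively $5159440$.
\end{prop}

\begin{proof}
There are ordinary irreducible characters of these degrees. For $q=2$ take the
unipotent character with symbol $\binom{0,1,2,n-1}{-}$ \cite[Table~3]{MM}. For
$\Spin_{12}^+(3)$ take a semisimple character attached to an involution with
disconnected centraliser of type $\GU_6(3).2$. Its degree is
$(q^3-1)(q^5-1)(q^8-1)/(2(q+1))=5159440$. By \eqref{eq:d2} these characters have
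rank at least~$4$, and so does some composition factor of their reduction. It
remains to prove the lower bounds.

Let $M$ be simple of rank~$4$. For $q=2$ use \eqref{eq:low}. For $q=3$ we have
$N_2=5153148$, so we may assume $\dim\tau_2(M)=1$, that is, $M=\eta_2(1)$. Here
$a_1(6)=22022$, $a_1(4)=260$, and $\dim\eta_1'(1)\ge298$. So Lemma~\ref{lem:est}
gives more than is needed.

Now let $M$ have rank at least~$6$. By \eqref{eq:ratio} we may assume $n=6$. By
\eqref{eq:mu}, $\dim\tau_2(M)=\mu_2+(q-1)\mu_3$ for every maximal $X$. Since
$N_3/(q-1)<N_2$, we get $\dim M\ge\dim\tau_2(M)\cdot N_3/(q-1)$. Now $N_3/(q-1)$
equals $13888$ for $q=2$, where $N_2=18228$, and equals $4586868$ for $q=3$. So we
are done unless $\dim\tau_2(M)=1$.

In that case Lemma~\ref{lem:one} provides an $X$ with $\mu_2\ge1$. Thus
$\dim M\ge N_2$, which settles $q=2$. For $q=3$ it gives $\dim\tau_1(M)\ge260$ by
\eqref{eq:mu}. Now choose $X$ with $\mu_3>0$ instead. As $\mu_2$ is an integer,
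$\mu_2=0$ and $\mu_3=\hlf$. Using $a_2(4)=468$ we find
$\mu_1=\dim\tau_1(M)-234\ge26$. Therefore
$$\dim M\ge4586868+26\cdot22022=5159440.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:low} and Propositions~\ref{prop:gen} and~\ref{prop:exc} we have
$b(G,\ell)\ge N_2>q^m$. So the simple modules of dimension less than $b(G,\ell)$
are exactly those of rank at most~$2$, and the bound is attained. Their dimensions
are given by Proposition~\ref{prop:tables}.

For the last assertion, $b(G,\ell)$ is at least $N_2$ if $\eps=+$, at least
$d_2-d_1$ if $\eps=-$, and at least $d_2-2d_1$ if $m$ is odd. In the respective
case each of these exceeds $q^{2m-10}$, by inspection of the formulas.
\end{proof}

\begin{rem}\label{rem:small}
For $\Spin_8^+(q)$, $\Spin_9(q)$ and $\Spin_{10}^\pm(q)$, the tables list every
non-trivial simple module of dimension less than $N_2^*$, for all $\ell\ne p$.
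This follows from Theorem~\ref{thm:B}(a), since the remaining modules have
rank~$4$. For $\Spin_{10}^+(q)$ the bound is $q^2(q^5-1)(q^3-1)$, which exceeds
the bound $q^{10}-q^9$ of \cite{MM}. We do not claim that these bounds are
optimal, and we prove no gap for Witt index at most~$3$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{DJM} R. Dipper, G. James, E. Murphy, Hecke algebras of type $B_n$ at
roots of unity. \emph{Proc. London Math. Soc.} {\bf70} (1995), 505--528.

\bibitem{Ge} P. G\'erardin, Weil representations associated to finite fields.
\emph{J. Algebra} {\bf46} (1977), 54--101.

\bibitem{GLT} R. M. Guralnick, M. Larsen, P. H. Tiep, Character levels and
character bounds. II. arXiv:1904.08070.

\bibitem{GT} R. M. Guralnick, P. H. Tiep, Cross characteristic representations of
even characteristic symplectic groups. \emph{Trans. Amer. Math. Soc.} {\bf356}
(2004), 4969--5023.

\bibitem{GH} S. Gurevich, R. Howe, Rank and duality in representation theory.
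\emph{Jpn. J. Math.} {\bf15} (2020), 223--309.

\bibitem{Ho} C. Hoffman, Cross characteristic projective representations for some
classical groups. \emph{J. Algebra} {\bf229} (2000), 666--677.

\bibitem{Ja} G. D. James, \emph{Representations of General Linear Groups}. London
Math. Soc. Lecture Note Ser. 94, Cambridge University Press, 1984.

\bibitem{Kr} S. Kriz, Howe duality over finite fields III: Full computation and
the Gurevich--Howe conjectures. arXiv:2506.22986.

\bibitem{LT} M. Larsen, P. H. Tiep, Uniform character bounds for finite classical
groups. \emph{Ann. of Math.} {\bf200} (2024), 1--70.

\bibitem{Li} J.-S. Li, On the classification of irreducible low rank unitary
representations of classical groups. \emph{Compositio Math.} {\bf71} (1989),
29--48.

\bibitem{LOST} M. W. Liebeck, E. A. O'Brien, A. Shalev, P. H. Tiep, The Ore
conjecture. \emph{J. Eur. Math. Soc.} {\bf12} (2010), 939--1008.

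\bibitem{MM} K. Magaard, G. Malle, Low-dimensional representations of finite
orthogonal groups. arXiv:1905.08960.

\bibitem{Ng} H. N. Nguyen, Low-dimensional complex characters of the symplectic
and orthogonal groups. \emph{Comm. Algebra} {\bf38} (2010), 1157--1197.

\bibitem{Pan} S.-Y. Pan, On theta ranks of irreducible characters of a finite
classical group. arXiv:2102.09220.

\bibitem{ST} P. Sin, P. H. Tiep, Rank 3 permutation modules of the finite
classical groups. \emph{J. Algebra} {\bf291} (2005), 551--606.

\bibitem{Ze} A. V. Zelevinsky, Induced representations of reductive
$\mathfrak p$-adic groups II. \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf13} (1980),
165--210.

\end{thebibliography}

\end{document}
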